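# One boundary patch and one observation point determine the source of the Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse source problem for $\det D^2u=F$ on a uniformly convex domain in $\mathbb R^n$, $n\ge2$. We prove that a positive Hölder source is determined by arbitrarily small Dirichlet data supported in an arbitrary open boundary patch, with the normal derivative observed at one arbitrary boundary point. No boundary information on the source is assumed. If large data are allowed, inputs and observations on one patch determine every finite nonnegative Borel measure. An example shows that small data do not determine general measures, even with observations on the whole boundary.

## 1. Introduction

### 1.1. Setting

Throughout, $n\ge2$ and $\Omega\subset\mathbb R^n$ is a bounded convex domain with $C^1$ boundary and outer unit normal $\nu$. We assume uniform convexity: for some $c_\Omega>0$,
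$$
\nu(z)\cdot(z-x)\ge c_\Omega|z-x|^2\qquad(z\in\partial\Omega,\ x\in\overline\Omega).\tag{1.1}
$$
For a $C^2$ boundary, this means that the second fundamental form is positive definite.

Let $\mu$ be a finite nonnegative Borel measure on $\Omega$ and let $\varphi\in C(\partial\Omega)$. There is a unique convex $u=u_{\mu,\varphi}\in C(\overline\Omega)$ solving
$$
\det D^2u=\mu\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega
$$
in the Alexandrov sense, that is, $|\partial u(E)|=\mu(E)$ for Borel sets $E\subset\Omega$ [Gu, Theorem 1.6.2]. The Dirichlet-to-Neumann (DN) map is
$$
\Lambda_\mu\varphi(y)=\lim_{r\downarrow0}\frac{u(y)-u(y-r\nu(y))}{r}\in(-\infty,+\infty],\qquad y\in\partial\Omega .
$$
The limit exists by convexity and equals $\partial_\nu u(y)$ when $u\in C^1(\overline\Omega)$. We write $F$ for $\mu=F\,dx$.

For an open set $\Gamma\subset\partial\Omega$, let $\mathcal D(\Gamma)$ be the space of functions on $\partial\Omega$ that have compact support in $\Gamma$ and extend smoothly to $\mathbb R^n$. If the boundary is smooth, this is $C_c^\infty(\Gamma)$.

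### 1.2. Previous results

- Liimatainen and Lin [LL] proved that for $n=2$ the DN map near zero determines a smooth positive source whose boundary derivatives through order two are known.
- Uhlmann and Zimmermann [UZ1] obtained uniqueness from data near a background solution, under boundary compatibility hypotheses. Their result covers positive Hölder sources for $n=2$ and requires real analyticity for $n\ge3$.
- Cârstea and Ghosh [CG] proved uniqueness for smooth positive sources in all dimensions, using cylindrical data of unbounded amplitude. Lin [Li] treated $k$-Hessian equations with large data.
- Uhlmann and Zimmermann [UZ2] extended the large-data theorem to nonnegative $L^1$ sources on $C^{1,1}$ domains. They note that their result covers neither singular measures nor data near a fixed background.

All these results use inputs and observations on the whole boundary.

The preprint [OA] announces uniqueness in the smooth anisotropic Calderón problem from one patch. Together with the reduction in [UZ1], it suggests a route to small-data uniqueness for $C^\infty$ sources, with observations on the entire input patch. It does not cover Hölder coefficients or observation at one point, and we do not use it.

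### 1.3. New results

Define the observation at a point $x\in\overline\Omega$ by
$$
M_xu=\partial_\nu u(x)\ \text{ if }x\in\partial\Omega,\qquad M_xu=u(x)\ \text{ if }x\in\Omega .
$$

**Theorem A.** *Let $\partial\Omega$ be $C^3$, let $0<\alpha<1$, and let $F_1,F_2\in C^\alpha(\overline\Omega)$ be strictly positive. Fix a nonempty open set $\Gamma\subset\partial\Omega$, a function $\varphi_0\in C^3(\partial\Omega)$, and points $x_1,x_2\in\overline\Omega$. Suppose that for every $\psi\in\mathcal D(\Gamma)$ there is $\varepsilon_\psi>0$ such that*
$$
M_{x_1}u_{F_1,\varphi_0+t\psi}=M_{x_2}u_{F_2,\varphi_0+t\psi}\qquad\text{for }|t|<\varepsilon_\psi .\tag{1.2}
$$
*Then $F_1=F_2$ in $\Omega$.*

In particular, for any one point $x_0\in\partial\Omega$, the numbers $\Lambda_F\varphi(x_0)$, for small $\varphi$ supported in $\Gamma$, determine $F$. The point need not lie in $\Gamma$. Since $x_1\ne x_2$ is allowed, its position need not be known.

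Compared with [LL], Theorem A removes the restrictions on dimension and smoothness and the prescribed boundary derivatives. It also reduces the inputs to a patch and the observations to a point. To our knowledge it is new even for smooth planar sources.

Write $\Pi_\omega$ for the orthogonal projection onto $\omega^\perp$.

**Theorem B.** *Let $\mu_1,\mu_2$ be finite nonnegative Borel measures on $\Omega$. Each of the following conditions implies $\mu_1=\mu_2$.*

*(i) For some nonempty open $\Gamma\subset\partial\Omega$ and some $\varphi_0\in C^1(\partial\Omega)$,*
$$
\Lambda_{\mu_1}\varphi=\Lambda_{\mu_2}\varphi\ \text{ on }\Gamma\qquad\text{for all }\varphi\in\varphi_0+\mathcal D(\Gamma).
$$

*(ii) For every $\omega\in S^{n-1}$ there is a sequence $t_k\to\infty$ such that the two DN maps agree on $\partial\Omega$ for the data $\frac{t_k}2|\Pi_\omega y|^2$.*

Part (ii) extends the cylindrical-data theorem of [UZ2] from $L^1$ to all finite measures. Part (i) is a partial data theorem in the same generality. Large data cannot be avoided in this class.

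**Theorem C.** *There are distinct nonnegative measures $\mu,\tilde\mu$ with finite support in $\Omega$, and $\delta>0$, such that $u_{\mu,\varphi}=u_{\tilde\mu,\varphi}$ near $\partial\Omega$ for every $\varphi\in C(\partial\Omega)$ with $\|\varphi\|_\infty<\delta$.*

### 1.4. Method and credit

In Section 2, the DN map is used to define a measure on $\partial\Omega$. For large data, this measure and the source are asymptotically the marginals of a martingale coupling (see [BJ] for this notion). The use of large data to obtain line integrals is due to [CG]. The observation that Cauchy data determine the subgradient image is taken from [UZ2].

Section 3 applies this limit to cones with vertex near $\Gamma$ and proves injectivity of the resulting weighted ray transform. Its last step is a version of the uniqueness theorem for the divergent beam transform [HSSW].

Section 4 passes from small to large data by analytic continuation in the amplitude. It then shows that a rapidly oscillating input creates a nonoscillating second-order response, which is visible at any point and encodes $\partial_\nu u$ on $\Gamma$. Oscillating inputs are classical in boundary determination [KV]. Salo and Tzou [ST] showed, for semilinear equations and by a different argument, that nonlinearity can make one observation point sufficient.

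## 2. A boundary measure and its large-data limit

If $g$ is continuous on a compact set $K\subset\mathbb R^n$, put
$$
g^*(p)=\max_{x\in K}\,(p\cdot x-g(x)).
$$
This function is convex and Lipschitz, and $\partial g^*(p)$ is the convex hull of the maximizers. For almost every $p$, the maximizer is unique and equals $\nabla g^*(p)$.

For convex $u\in C(\overline\Omega)$ and $x\in\overline\Omega$, let $\partial u(x)$ be the set of slopes of affine functions that touch $u$ from below at $x$. Thus $p\in\partial u(x)$ exactly when $x$ is a maximizer for $u^*(p)$. Consequently
$$
|\partial u(E)|=|\{p:\nabla u^*(p)\in E\}|\qquad(E\subset\Omega\text{ Borel}).\tag{2.1}
$$

**Lemma 2.1.** *Let $u=u_{\mu,\varphi}$ with $\varphi\in C^1(\partial\Omega)$, and let $\nabla_T$ denote the tangential gradient. For $y\in\partial\Omega$,*
$$
\partial u(y)=\{\nabla_T\varphi(y)+s\nu(y):\ s\in\mathbb R,\ s\ge\Lambda_\mu\varphi(y)\}.
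$$

In particular, $\Lambda_\mu\varphi$ equals the extremal boundary slope used in [UZ2].

*Proof.* Write $\nu=\nu(y)$. If $p\in\partial u(y)$, then $y$ minimizes $\varphi(x)-p\cdot x$ on $\partial\Omega$. So the tangential part of $p$ is $\nabla_T\varphi(y)$. Testing the subgradient inequality at $y-r\nu$ gives $p\cdot\nu\ge\Lambda_\mu\varphi(y)$.

Conversely, let $s\ge\Lambda_\mu\varphi(y)$ be real. By convexity, the line $\{(y-r\nu,\,u(y)-rs):r\in\mathbb R\}$ misses the open convex set $\{(x,h):x\in\Omega,\ h>u(x)\}$. By the Hahn–Banach theorem, the line lies in a hyperplane that misses this set. The hyperplane is not vertical, because the line passes over points of $\Omega$. It is therefore the graph of an affine function with slope $p\in\partial u(y)$ and $p\cdot\nu=s$. ∎

For $u=u_{\mu,\varphi}$, define
$$
J=u^*-\varphi^*\ge0,\qquad A=\{J>0\},\qquad X=\nabla u^*,\qquad Y=\nabla\varphi^* .
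$$
The set $A$ is open. The maps $X$ and $Y$ are defined almost everywhere, with values in $\overline\Omega$ and $\partial\Omega$ respectively. Let $m_{\mu,\varphi}$ be the image under $Y$ of Lebesgue measure on $A$.

**Lemma 2.2.**

*(a) The image under $X$ of Lebesgue measure on $A$ is $\mu$. In particular $|A|=\mu(\Omega)$.*

*(b) $J$ is Lipschitz with constant $\operatorname{diam}\Omega$, and $J\le C_0:=\operatorname{diam}\Omega\,(\mu(\Omega)/|B_1|)^{1/n}$.*

*(c) If $\varphi\in C^1(\partial\Omega)$, then $\varphi$ and $\Lambda_\mu\varphi|_\Gamma$ determine the restriction of $m_{\mu,\varphi}$ to $\Gamma$.*

*Proof.* Where $u^*$ and $\varphi^*$ are both differentiable, uniqueness of the maximizers gives
$$
p\in A\iff X(p)\in\Omega\iff p\notin\partial u(Y(p)).
$$
Now (a) follows from (2.1). By Lemma 2.1, for Borel $E\subset\partial\Omega$,
$$
m_{\mu,\varphi}(E)=\big|\{p:\ Y(p)\in E,\ \ p\cdot\nu(Y(p))<\Lambda_\mu\varphi(Y(p))\}\big|.
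$$
Since $Y$ depends only on $\varphi$, this proves (c).

Finally, $|\nabla J|=|X-Y|\le\operatorname{diam}\Omega$ almost everywhere. Hence $A$ contains the ball of radius $J(p)/\operatorname{diam}\Omega$ about $p$. Comparing volumes proves (b). ∎

**Proposition 2.3.** *Let $\varphi_k,g\in C(\partial\Omega)$ and $t_k\to\infty$, with $\varphi_k/t_k\to g$ uniformly. Suppose that $\Psi\in C(\overline\Omega)$ is affine on each set $\partial g^*(q)$, $q\in\mathbb R^n$. Then*
$$
\int_{\partial\Omega}\Psi\,dm_{\mu,\varphi_k}\longrightarrow\int_\Omega\Psi\,d\mu .
$$

*Proof.* Use a subscript $k$ for the objects associated with $u_k=u_{\mu,\varphi_k}$. Let $\pi_k$ be the image of Lebesgue measure on $A_k$ under
$$
p\longmapsto(q,x,y)=(p/t_k,\ X_k(p),\ Y_k(p))\in\mathbb R^n\times\overline\Omega\times\partial\Omega .
$$
Its $x$-marginal is $\mu$, and its $y$-marginal is $m_{\mu,\varphi_k}$.

By Lemma 2.2(b), the convex functions $t_k^{-1}u_k^*(t_kq)$ and $t_k^{-1}\varphi_k^*(t_kq)$ both differ from $g^*(q)$ by at most
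$$
\varepsilon_k=\|\varphi_k/t_k-g\|_\infty+C_0/t_k\to0 .
$$
Their gradients are $x$ and $y$ respectively. Hence, $\pi_k$-almost everywhere,
$$
g^*(q')\ge g^*(q)+x\cdot(q'-q)-2\varepsilon_k\qquad\text{for all }q'\in\mathbb R^n,\tag{2.2}
$$
and the same holds with $y$ in place of $x$.

We also have $g^*(q)\ge q\cdot x+|q|\operatorname{dist}(x,\partial\Omega)-\|g\|_\infty$. Taking $q'=0$ in (2.2) therefore gives
$$
|q|\operatorname{dist}(x,\partial\Omega)\le2\|g\|_\infty+2\varepsilon_k .
$$
The $x$-marginal is a fixed finite measure on the open set $\Omega$, so the sequence $(\pi_k)$ is tight. Let $\pi$ be any weak subsequential limit. By (2.2), $x,y\in\partial g^*(q)$ holds $\pi$-almost everywhere.

Next, $\nabla J_k=X_k-Y_k$ vanishes almost everywhere outside $A_k$. For $\chi\in C_c^1(\mathbb R^n)$, integration by parts gives
$$
\int\chi(q)(x-y)\,d\pi_k=\int_{\mathbb R^n}\chi(p/t_k)\nabla J_k\,dp=-\frac1{t_k}\int_{A_k}J_k(p)\,(\nabla\chi)(p/t_k)\,dp .
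$$
The last expression has size at most $C_0\mu(\Omega)\|\nabla\chi\|_\infty/t_k$. Thus $\int\chi(q)(x-y)\,d\pi=0$.

Disintegrate $\pi$ with respect to $q$. For almost every $q$ with respect to the $q$-marginal, the conditional laws of $x$ and $y$ are supported in $\partial g^*(q)$ and have the same barycenter. Since $\Psi$ is affine on this set,
$$
\int\Psi(y)\,d\pi=\int\Psi(x)\,d\pi=\int\Psi\,d\mu .
$$
This holds for every subsequential limit, which proves the proposition. ∎

To locate the sets $\partial g^*(q)$, we use the following observation.

**Lemma 2.4.** *Let $\Phi\in C(\overline\Omega)$ and $g=\Phi|_{\partial\Omega}$. Suppose that each point of $\Omega$ lies on a chord of $\overline\Omega$ on which $\Phi$ is affine. If $y_1,y_2$ are maximizers for $g^*(q)$, then*
$$
\Phi\big(\tfrac{y_1+y_2}2\big)\ge\tfrac12\big(\Phi(y_1)+\Phi(y_2)\big).
$$

*Proof.* The affine function $q\cdot x-g^*(q)$ is at most $\Phi$ on $\partial\Omega$. The same inequality then holds on each of the given chords, and hence on $\overline\Omega$. Equality holds at $y_1$ and $y_2$. Evaluate at their midpoint. ∎

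**Proof of Theorem B(ii).** Take $\Phi(x)=\frac12|\Pi_\omega x|^2$. By Lemma 2.4, any two maximizers for $g^*(q)$ have the same projection under $\Pi_\omega$. So for $\xi\perp\omega$, the function $e^{i\xi\cdot x}$ is constant on each $\partial g^*(q)$. Lemma 2.2(c) and Proposition 2.3 give $\int e^{i\xi\cdot x}\,d(\mu_1-\mu_2)=0$. Every $\xi$ is orthogonal to some $\omega$, so $\mu_1=\mu_2$. ∎

## 3. One patch: proof of Theorem B(i)

Put $\sigma=\mu_1-\mu_2$. Choose coordinates with $0\in\Gamma$ and $\overline\Omega\subset\{x_n\ge0\}$. For $a\notin\overline\Omega$, let
$$
V_a=\{y\in\partial\Omega:\nu(y)\cdot(y-a)\le0\}
$$
be the closed cap visible from $a$. If $y\in V_a$, then (1.1) gives $c_\Omega|y|^2\le\nu(y)\cdot y\le|a|$. We can therefore fix an open ball $O$ with $\overline O\subset\{a_n<0\}$ such that $V_a\subset\Gamma$ for all $a\in O$.

For $x\in\overline\Omega$ and $\omega\in S^{n-1}$, let
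$$
\tau(x,\omega)=\max\{s\ge0:x+s\omega\in\overline\Omega\}.
$$
This function is upper semicontinuous because $\overline\Omega$ is closed. It is lower semicontinuous because, by strict convexity, $x+s\omega\in\Omega$ for $0<s<\tau$.

If $x\in\Omega$ and $z=x+\tau\omega$, then (1.1) gives $\nu(z)\cdot\omega\ge c_\Omega\tau>0$. By the implicit function theorem, $\tau$ is $C^1$ in $\omega$, and
$$
d\tau=-\frac{\tau\,\nu(z)\cdot d\omega}{\nu(z)\cdot\omega},\qquad|\nabla_\omega\tau|\le c_\Omega^{-1}.\tag{3.1}
$$

From now on we regard
$$
r=|x-a|,\qquad\omega=\frac{x-a}r,\qquad\tau=\tau(x,\omega),\qquad z=x+\tau\omega
$$
as functions of $(a,x)\in O\times\overline\Omega$. Thus $z$ is the point where the ray from $a$ through $x$ leaves $\overline\Omega$. By (3.1), the $a$-derivatives of these functions are bounded on $O\times\Omega$. This justifies the differentiations under the integral sign below.

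**Step 1. The measured transform.** We claim that
$$
\int_\Omega b(\omega)\,\tau\,d\sigma(x)=0\qquad(a\in O,\ b\in C(S^{n-1})).\tag{3.2}
$$

Fix $a$ and set
$$
\gamma(x)=\frac{|x-a|}{|z-a|}\in(0,1],\qquad\Phi=\gamma-1,\qquad g=\Phi|_{\partial\Omega},\qquad\Psi=b(\omega)\tau .
$$
The functions $\Phi$ and $\Psi$ are continuous on $\overline\Omega$ and affine along rays from $a$. Both vanish on $\partial\Omega\setminus V_a$, where $\tau=0$.

We check that each $\partial g^*(q)$ lies on a single ray from $a$. Suppose that two maximizers $y_1,y_2$ lie on different rays. Write $y_i-a=\gamma_i(z_i-a)$, where $z_1\ne z_2$ are the exit points and $\gamma_i=\gamma(y_i)$. Then
$$
\frac{y_1+y_2}2-a=\frac{\gamma_1+\gamma_2}2\,(\bar z-a),\qquad\bar z=\frac{\gamma_1z_1+\gamma_2z_2}{\gamma_1+\gamma_2}.
$$
By strict convexity, $\bar z\in\Omega$. Hence $\gamma(\frac{y_1+y_2}2)<\frac{\gamma_1+\gamma_2}2$, which contradicts Lemma 2.4.

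Since $g\in C_c(\Gamma)$, there are $g_k\in\mathcal D(\Gamma)$ converging uniformly to $g$. Put $\varphi_k=\varphi_0+kg_k$. By Lemma 2.2(c), the measures $m_{\mu_1,\varphi_k}$ and $m_{\mu_2,\varphi_k}$ agree on $\Gamma$, so $\Psi$ has the same integral against both. Proposition 2.3 now gives (3.2).

**Step 2. Lowering the weight.** Let $b\in C^1(S^{n-1})$. For fixed $x$, the function $b(\omega)\tau(x,\omega)$ is homogeneous of degree zero in $x-a$. Therefore
$$
\operatorname{div}_a\big(b(\omega)\,\tau\,\omega\big)=-\frac{n-1}r\,b(\omega)\,\tau .
$$
Apply (3.2) to $\omega_jb(\omega)$, differentiate in $a_j$, and sum over $j$. With $\lambda=\tau/r$, we obtain
$$
\int_\Omega b(\omega)\,\lambda\,d\sigma(x)=0 .\tag{3.3}
$$
So for each $a$, the image of the measure $\lambda\sigma$ under $x\mapsto\omega$ is zero. By truncation and dominated convergence, (3.3) holds for every Borel function $b$ such that $b(\omega)\lambda$ is bounded on $\Omega$.

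**Step 3. The projection of $\sigma$ to the boundary does not depend on $a$.** We have $z=x+\lambda(x-a)$, and $\partial_{a_j}z$ is tangent to $\partial\Omega$. These two facts give
$$
\partial_{a_j}z=-\lambda\Big(e_j-\frac{\nu_j(z)}{\nu(z)\cdot\omega}\,\omega\Big).
$$
For fixed $a$, the point $z$ depends only on $\omega$. Thus, for $\psi\in C^1(\mathbb R^n)$, the bounded function $\partial_{a_j}[\psi(z)]$ has the form $b(\omega)\lambda$. By (3.3),
$$
\partial_{a_j}\int_\Omega\psi(z(a,x))\,d\sigma(x)=0 .
$$
Hence the image $\beta$ of $\sigma$ under $z(a,\cdot)$ is a signed measure on $\partial\Omega$ that is independent of $a\in O$.

Put $\vartheta=\sigma-\beta$. The points $x$ and $z(a,x)$ lie in the same direction from $a$. So for every bounded Borel function $b$,
$$
\int_{\overline\Omega}b\Big(\frac{x-a}{|x-a|}\Big)\,d\vartheta(x)=0\qquad(a\in O).\tag{3.4}
$$

**Step 4. Moments.** Write $x=(x',x_n)$, and fix $a=(a',a_n)\in O$. Let $I\ne0$ be a multi-index in $n-1$ variables. Apply (3.4) with vertex $(a',-s)$ and with $b(\omega)=(\omega'/\omega_n)^I$, which is bounded on the relevant directions. This gives
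$$
\int_{\overline\Omega}\frac{(x'-a')^I}{(x_n+s)^{|I|}}\,d\vartheta(x)=0
$$
for $s$ near $-a_n$. The left side is real analytic for $s>0$, so it vanishes for all $s>0$.

Expand it in powers of $1/s$ for large $s$. The binomial coefficients $\binom{-|I|}{l}$ are nonzero, so
$$
\int(x'-a')^Ix_n^l\,d\vartheta=0\qquad(I\ne0,\ l\ge0).
$$
Thus the compactly supported measure $(x_1-a_1)\vartheta$ annihilates all polynomials, and is zero. Using two different values of $a_1$ gives $\vartheta=0$. Since $\sigma$ is carried by $\Omega$ and $\beta$ by $\partial\Omega$, it follows that $\sigma=0$. ∎

## 4. One point: proof of Theorem A

In this section $\partial\Omega$ is $C^3$, and $F\in C^\alpha(\overline\Omega)$ is strictly positive. We use the following theorem of Trudinger and Wang [TW, Theorem 1.1]:

> Under these assumptions, for every $\varphi\in C^3(\partial\Omega)$, the Alexandrov solution $u_{F,\varphi}$ belongs to $C^{2,\alpha}(\overline\Omega)$.

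Its Hessian is then positive definite on $\overline\Omega$. We also use the maximum principle, Hopf's lemma and linear Schauder theory [GT, Chapters 3 and 6].

### 4.1. Analytic dependence on the amplitude

**Lemma 4.1.** *For $\varphi,\psi\in C^3(\partial\Omega)$, the map $t\mapsto u_{F,\varphi+t\psi}$ is real analytic from all of $\mathbb R$ into $C^{2,\alpha}(\overline\Omega)$.*

*Proof.* The map
$$
(t,u)\longmapsto(\det D^2u-F,\ u|_{\partial\Omega}-\varphi-t\psi)
$$
is a continuous polynomial from $\mathbb R\times C^{2,\alpha}(\overline\Omega)$ to $C^\alpha(\overline\Omega)\times C^{2,\alpha}(\partial\Omega)$. Fix any $t_0\in\mathbb R$. At $u=u_{F,\varphi+t_0\psi}$, the derivative in $u$ is
$$
v\longmapsto\big(F\operatorname{tr}((D^2u)^{-1}D^2v),\ v|_{\partial\Omega}\big).
$$
This is an isomorphism by [GT, Theorem 6.14]. The analytic implicit function theorem [De, §15] gives an analytic curve of solutions near $t_0$. Their Hessians remain positive definite, so by uniqueness they equal $u_{F,\varphi+t\psi}$. ∎

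Fix $\varphi$, and write $u=u_{F,\varphi}$ and $G=(D^2u)^{-1}$. Define
$$
Lv=\operatorname{tr}(G\,D^2v),\qquad Q(v)=\operatorname{tr}(G\,D^2v\,G\,D^2v).
$$
For $f\in C(\partial\Omega)$, let $Pf$ be the solution of $LPf=0$ with boundary value $f$. It is $C^{2,\alpha}$ up to the boundary away from $\operatorname{supp}f$ [GT, Theorem 6.13 and Lemma 6.18].

Let $v$ and $w$ be the first and second $t$-derivatives of $u_{F,\varphi+t\psi}$ at $t=0$. Differentiating $\log\det D^2u_{F,\varphi+t\psi}=\log F$ gives
$$
v=P\psi,\qquad Lw=Q(v),\qquad w|_{\partial\Omega}=0 .\tag{4.1}
$$

### 4.2. The response to an oscillating input

Write $\langle\xi,\xi'\rangle=\xi\cdot G\xi'$, extended complex bilinearly. For $\xi\in\mathbb R^n$, define a function on $\partial\Omega$ by
$$
K_\xi=\min_{s\in\mathbb R}\langle\xi-s\nu,\xi-s\nu\rangle=\langle\xi,\xi\rangle-\frac{\langle\xi,\nu\rangle^2}{\langle\nu,\nu\rangle}.\tag{4.2}
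$$
The norm of a functional on a subspace is the least norm of its extensions. Hence $K_\xi(y)$ is the squared dual norm of $\xi|_{T_y\partial\Omega}$ for the inner product $D^2u(y)|_{T_y\partial\Omega}$. In particular, the numbers $K_\xi(y)$, $\xi\in\mathbb R^n$, determine this tangential Hessian. Also, $K_\xi(y)=0$ exactly when $\xi\in\mathbb R\nu(y)$.

**Proposition 4.2.** *Let $\eta\in\mathcal D(\partial\Omega)$, and suppose that $\xi\notin\mathbb R\nu(y)$ for all $y\in\operatorname{supp}\eta$. Let $v_N,w_N$ solve (4.1) with $\psi=\eta(y)\cos(N\xi\cdot y)$. Then, for every $x_0\in\overline\Omega\setminus\operatorname{supp}\eta$,*
$$
\lim_{N\to\infty}N^{-2}M_{x_0}w_N=-\tfrac12\,M_{x_0}P(\eta^2K_\xi).
$$

The mechanism can be seen on the unit disc with $G=I$. For $v=r^N\cos N\theta$, one finds $w=\frac{N^2}2(r^{2N-2}-1)$. This is a boundary layer plus a term that persists throughout the domain.

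*Proof.* Let $-\rho$ be the convex solution with source $1$ and zero boundary data. Then $\rho\in C^{2,\alpha}(\overline\Omega)$ and $D^2\rho\le-cI$. By concavity, $\nabla\rho\ne0$ on $\partial\Omega$, and $\rho$ is comparable to $\operatorname{dist}(\cdot,\partial\Omega)$. Put $E=\langle\nabla\rho,\nabla\rho\rangle$.

Extend $f=\frac12\eta^2K_\xi$ continuously to $\overline\Omega$. Choose a strictly positive $\kappa\in C(\overline\Omega)$ with $\kappa^2E=K_\xi$ on $\operatorname{supp}\eta$. Define
$$
S(x,s)=4f(x)\kappa(x)^2E(x)\,e^{-2\kappa(x)s}.
$$
Constants below are independent of $N\ge1$.

**Step 1. Bounds for $v_N$.** The maximum principle and the global Schauder estimate give
$$
\|v_N\|_\infty\le C,\qquad\|v_N\|_{C^{2,\alpha}(\overline\Omega)}\le CN^{2+\alpha}.
$$
By interpolation, $\|D^jv_N\|_\infty\le CN^j$ for $j=1,2$. The interior Schauder estimate gives $|D^2v_N|\le C\rho^{-2}$. Hence
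$$
N^{-4}|Q(v_N)|\le C(1+N\rho)^{-4}.\tag{4.3}
$$

**Step 2. The profile of $Q(v_N)$.** We claim that
$$
\varepsilon_N:=\sup_{x\in\overline\Omega}\,(1+N\rho(x))^3\,\big|N^{-4}Q(v_N)(x)-S(x,N\rho(x))\big|\longrightarrow0 .\tag{4.4}
$$

Suppose not. Then, along a subsequence, the expression under the supremum is bounded away from zero at some points $x^N$. By (4.3) and the exponential decay of $S$, the numbers $N\rho(x^N)$ are bounded. Let $y^N$ be a boundary point nearest to $x^N$. Passing to a further subsequence, we may assume
$$
y^N\to y,\qquad N(x^N-y^N)\to z_*,\qquad e^{iN\xi\cdot y^N}\to e^{i\theta}.
$$
Put $\mathbf n=\nabla\rho(y)$. Then $N\rho(x^N)\to\mathbf n\cdot z_*$.

The domains $\Omega_N=N(\Omega-y^N)$ converge locally to the half-space $H=\{z:\mathbf n\cdot z>0\}$. By Step 1, the functions $V_N(z)=v_N(y^N+z/N)$ are uniformly bounded in $C^{2,\alpha}(\overline{\Omega_N})$. The Arzelà–Ascoli theorem gives a subsequence and a bounded $V\in C^{2,\alpha}(\overline H)$ such that
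$$
D^jV_N(z^N)\to D^jV(z)\qquad\text{whenever }j\le2\text{ and }\overline{\Omega_N}\ni z^N\to z .
$$
The limit satisfies
$$
\operatorname{tr}(G(y)D^2V)=0\ \text{ in }H,\qquad V=\eta(y)\cos(\theta+\xi\cdot z)\ \text{ on }\partial H .
$$
This problem has at most one bounded solution, by a linear change of variables, odd reflection and Liouville's theorem.

If $\eta(y)=0$, then $V=0$ and $S(y,\cdot)=0$. Otherwise, evaluating all coefficients at $y$, put
$$
\zeta=\xi-\frac{\langle\xi,\mathbf n\rangle}{E}\,\mathbf n+i\kappa\,\mathbf n .
$$
Then $\langle\zeta,\zeta\rangle=K_\xi-\kappa^2E=0$ and $\langle\zeta,\bar\zeta\rangle=2K_\xi$. By uniqueness, $V=\eta(y)\operatorname{Re}e^{i(\theta+\zeta\cdot z)}$. Therefore
$$
\operatorname{tr}\big((G(y)D^2V)^2\big)=\tfrac12\eta^2\langle\zeta,\bar\zeta\rangle^2e^{-2\kappa\mathbf n\cdot z}=2\eta^2K_\xi^2\,e^{-2\kappa\mathbf n\cdot z}=S(y,\mathbf n\cdot z).
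$$
In both cases, $N^{-4}Q(v_N)(x^N)$ and $S(x^N,N\rho(x^N))$ have the same limit. This contradiction proves (4.4).

**Step 3. A barrier.** Let $B_N=1-(1+N\rho)^{-1}$, so that $0\le B_N\le1$. We have $L\rho\le-c$ on $\overline\Omega$ and $E>0$ on $\partial\Omega$. Hence
$$
LB_N=\frac{N\,L\rho}{(1+N\rho)^2}-\frac{2N^2E}{(1+N\rho)^3}\le-\frac{N^2(\rho|L\rho|+2E)}{(1+N\rho)^3}\le-\frac{c'N^2}{(1+N\rho)^3}
$$
for some $c'>0$. By the maximum principle, every $R\in C^2(\Omega)\cap C(\overline\Omega)$ that vanishes on $\partial\Omega$ satisfies
$$
\|R\|_\infty\le C\sup_\Omega\,N^{-2}(1+N\rho)^3|LR| .\tag{4.5}
$$

**Step 4. The profile of $w_N$.** Fix $0<\delta<\frac12\min\kappa$. Choose smooth functions $\tilde f,\tilde\kappa$ within $\delta$ of $f,\kappa$ in the supremum norm, and put $W_N=\tilde fe^{-2N\tilde\kappa\rho}$. Direct differentiation gives
$$
N^{-2}LW_N=e^{-2N\tilde\kappa\rho}\big(4\tilde f\tilde\kappa^2E+O_\delta(\rho+N^{-1})\big).
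$$
The exponential absorbs any power of $1+N\rho$, so
$$
|N^{-2}LW_N-S(x,N\rho)|\le(C\delta+C_\delta N^{-1})(1+N\rho)^{-3},
$$
where $C$ is independent of $\delta$.

The function $R_N=N^{-2}w_N-W_N+P\tilde f$ vanishes on $\partial\Omega$. By (4.1), (4.4) and (4.5),
$$
\|R_N\|_\infty\le C(\varepsilon_N+\delta)+C_\delta N^{-1}.
$$
Also $\|W_N-fe^{-2N\kappa\rho}\|_\infty\le C\delta$ and $\|P\tilde f-Pf\|_\infty\le\delta$. Letting $N\to\infty$ and then $\delta\to0$, we obtain
$$
\big\|N^{-2}w_N-fe^{-2N\kappa\rho}+Pf\big\|_{L^\infty(\Omega)}\longrightarrow0 .\tag{4.6}
$$
This proves the proposition when $x_0\in\Omega$.

**Step 5. Boundary observations.** Let $x_0\in\partial\Omega\setminus\operatorname{supp}\eta$. The functions $v_N$ are uniformly bounded and vanish on the boundary near $x_0$. The local boundary Schauder estimate [GT, Corollary 6.7] bounds them in $C^{2,\alpha}$ near $x_0$. So $Q(v_N)$ is bounded in $C^\alpha$ there.

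By (4.6), the functions $N^{-2}w_N$ are uniformly bounded. The same local estimate then bounds them in $C^{2,\alpha}$ on a smaller neighborhood of $x_0$ in $\overline\Omega$. They converge pointwise in $\Omega$ to $-Pf$, so they converge in $C^1$ up to the boundary near $x_0$. ∎

### 4.3. Proof of Theorem A

Shrink $\Gamma$ so that $x_1,x_2\notin\overline\Gamma$. By Lemma 4.1, both sides of (1.2) are real analytic on $\mathbb R$, so they agree for all $t$. Thus
$$
M_{x_1}u_{F_1,\varphi}=M_{x_2}u_{F_2,\varphi}\qquad\text{for every }\varphi\in\varphi_0+\mathcal D(\Gamma).\tag{4.7}
$$

Fix such a $\varphi$. Let $P_j$ and $K^{(j)}_\xi$ be the objects associated with $u_j=u_{F_j,\varphi}$. Define
$$
\ell_j(f)=M_{x_j}P_jf,\qquad f\in C_c(\Gamma).
$$
These functionals are continuous in the supremum norm, by the maximum principle and the local Schauder estimate near $x_j$. Replace $\varphi$ by $\varphi+t\psi$ in (4.7), with $\psi\in\mathcal D(\Gamma)$, and differentiate once at $t=0$. This gives $\ell_1=\ell_2$ on $\mathcal D(\Gamma)$, and by density on $C_c(\Gamma)$. Call the common functional $\ell$. The strong maximum principle and Hopf's lemma show that
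$$
\ell(f)\ne0\qquad\text{if }f\in C_c(\Gamma),\ f\ge0,\ f\not\equiv0 .\tag{4.8}
$$

We claim that $K^{(1)}_\xi=K^{(2)}_\xi$ on $\Gamma$ for every $\xi$. Suppose they differ at some $y\in\Gamma$. Then $\xi\notin\mathbb R\nu(y)$. Choose $\eta\in\mathcal D(\Gamma)$ with $\eta(y)\ne0$. Take its support so small that $\xi$ is nowhere normal on it and $K^{(1)}_\xi-K^{(2)}_\xi$ has a fixed sign on it.

Differentiate (4.7) twice in the direction $\eta\cos(N\xi\cdot y)\in\mathcal D(\Gamma)$, divide by $N^2$, and let $N\to\infty$. Proposition 4.2 gives
$$
\ell\big(\eta^2(K^{(1)}_\xi-K^{(2)}_\xi)\big)=0 .
$$
This contradicts (4.8) and proves the claim.

The tangential Hessians of $u_1$ and $u_2$ therefore agree on $\Gamma$. The function $U=u_1-u_2$ vanishes on $\partial\Omega$. Differentiating it twice along a boundary curve gives
$$
D^2U(y)[e,e]=\partial_\nu U(y)\,\mathrm{II}_y(e,e),\qquad e\in T_y\partial\Omega,
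$$
where $\mathrm{II}$ is the positive definite second fundamental form. Hence $\partial_\nu U=0$ on $\Gamma$.

We have shown that $\Lambda_{F_1}\varphi=\Lambda_{F_2}\varphi$ on $\Gamma$ for every $\varphi\in\varphi_0+\mathcal D(\Gamma)$. Theorem B(i) gives $F_1=F_2$. ∎

## 5. Measures invisible to small data: proof of Theorem C

Assume $0\in\Omega$. Let $T\subset\Omega$ be a closed simplex with vertices $b_0,\dots,b_n$ and with $0$ in its interior. Put
$$
h(p)=\max_ip\cdot b_i,\qquad C_i=\{p:h(p)=p\cdot b_i\},\qquad h_\Omega(p)=\max_{x\in\overline\Omega}p\cdot x .
$$

**The first measure.** Let $u_0$ be the largest convex function on $\overline\Omega$ that is at most $0$ everywhere and at most $-1$ on $T$. With $d=\operatorname{dist}(T,\partial\Omega)$, the affine functions $\nu(z)\cdot(x-z)/d$, $z\in\partial\Omega$, satisfy these constraints. Hence $u_0\in C(\overline\Omega)$ and $u_0=0$ on $\partial\Omega$.

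Testing general affine functions against the constraints gives $u_0^*=\max(h_\Omega,h+1)$. The set $\{h+1>h_\Omega\}$ is bounded. By (2.1), the Monge–Ampère measure $\mu$ of $u_0$ is finite and supported on the vertices of $T$.

**Small perturbations.** Let $\|\varphi\|_\infty<\delta\le\frac14$ and $u=u_{\mu,\varphi}$, with $J$ and $A$ as in Section 2. The comparison principle [Gu, Theorem 1.4.6] gives $\|u-u_0\|_\infty\le\delta$.

Let $p_0\cdot x-c$ be the affine function equal to $u$ at the vertices of $T$. Since $u_0=-1$ there, $|p_0|\le C\delta$. We have
$$
u^*(p)\ge h(p-p_0)+c\ \text{ on }\mathbb R^n,\qquad\text{with equality on }A.\tag{5.1}
$$
The inequality follows by testing at the vertices. Equality holds almost everywhere on $A$ by Lemma 2.2(a), and hence on all of the open set $A$ by continuity.

Put $r=(4\operatorname{diam}\Omega)^{-1}$. Since $J(0)\ge1-2\delta\ge\frac12$, Lemma 2.2(b) gives $B_{2r}(0)\subset A$. Fix $\varepsilon>0$ so that $Z=\{h\le\varepsilon\}\subset B_r(0)$, and fix $\delta$ so small that $|p_0|<r$. These choices are independent of $\varphi$, and $p_0+Z\subset A$.

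**The second measure.** Define the convex function $H=\max(u^*,c+\varepsilon)$. By (5.1), it is constant on $p_0+Z$ and equals $u^*$ elsewhere. Moreover $u^*\le H\le u^*+\varepsilon$. Its Legendre transform
$$
\tilde u(x)=\sup_p\,(p\cdot x-H(p))
$$
is therefore finite exactly on $\overline\Omega$. It satisfies $\tilde u\le u$ and $\tilde u^*=H$.

Let $x\in\Omega\setminus T$ and $p\in\partial u(x)$, so that $x\in\partial u^*(p)$. By (5.1), $\partial u^*\subset T$ on $A$, so $p\notin A$. Hence $H(p)=u^*(p)$, which gives $\tilde u(x)=u(x)$.

A lower semicontinuous convex function is continuous along segments in its domain. Thus $\tilde u=u$ on all of $\overline\Omega\setminus T$. In particular, $\tilde u\in C(\overline\Omega)$ and it has boundary value $\varphi$.

Up to a null set, $\nabla H$ differs from $\nabla u^*$ only on $p_0+Z$. There $\nabla H=0$, while $\nabla u^*=b_i$ almost everywhere on $p_0+(Z\cap C_i)$. By (2.1), the Monge–Ampère measure of $\tilde u$ is
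$$
\tilde\mu=\mu-\sum_{i=0}^n|Z\cap C_i|\,\delta_{b_i}+|Z|\,\delta_0 .
$$
This measure is independent of $\varphi$ and differs from $\mu$. By uniqueness $\tilde u=u_{\tilde\mu,\varphi}$, so the two solutions agree outside $T$. ∎

## References

[BJ] M. Beiglböck and N. Juillet, *On a problem of optimal transport under marginal martingale constraints*, Ann. Probab. 44 (2016).

[CG] C. I. Cârstea and T. Ghosh, *An inverse source problem for the Monge–Ampère equation from large boundary data*, arXiv:2606.07064 (2026).

[De] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Gu] C. E. Gutiérrez, *The Monge–Ampère Equation*, 2nd ed., Birkhäuser, 2016.

[HSSW] C. Hamaker, K. T. Smith, D. C. Solmon and S. L. Wagner, *The divergent beam X-ray transform*, Rocky Mountain J. Math. 10 (1980).

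[KV] R. Kohn and M. Vogelius, *Determining conductivity by boundary measurements*, Comm. Pure Appl. Math. 37 (1984).

[Li] Y.-H. Lin, *Affine section tomography for inverse source problems in $k$-Hessian equations with restricted large boundary data*, arXiv:2607.04662 (2026).

[LL] T. Liimatainen and Y.-H. Lin, *An inverse problem for the Monge–Ampère equation*, arXiv preprint, October 2025.

[OA] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, September 2026, github.com/openai/math.

[ST] M. Salo and L. Tzou, *Inverse problems for semilinear elliptic PDE with measurements at a single point*, Proc. Amer. Math. Soc. 151 (2023), 2023–2030.

[TW] N. S. Trudinger and X.-J. Wang, *Boundary regularity for the Monge–Ampère and affine maximal surface equations*, Ann. of Math. 167 (2008), 993–1028.

[UZ1] G. Uhlmann and P. Zimmermann, *Inverse problems for the Monge–Ampère equation: linearization and nonlinear recovery*, arXiv:2606.13939 (2026).

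[UZ2] G. Uhlmann and P. Zimmermann, *Recovery of rough sources in the inverse Monge–Ampère problem*, arXiv:2610.17519 (2026).
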